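\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Vanishing Chromomagnetic Permeability of QCD at High Isospin Chemical Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At very high isospin density, two-flavor QCD reduces at low energy to a pure Yang-Mills theory whose chromodielectric constant $\epsilon$ and chromomagnetic permeability $\lambda$ fix the deconfinement temperature $T_d$. The accepted value $\lambda=1$ comes from a one-loop calculation. We find that it fails at asymptotic density. Virtual colored Cooper pairs add a four-loop term $Ag^6m^{2/3}p^{4/3}$ to the static magnetic gluon self-energy, where $m$ is the Debye mass. We calculate $A$ and show that it is positive. Summing the terms that dominate by power counting gives $\lambda\sim(\Delta/\mu)^a$, where $\Delta$ is the gap, $\mu$ is the quark chemical potential and $a$ is an explicit exponent between $1/5$ and $1/2$. The same term cuts off magnetic gluon exchange, so that $\ln(\mu/\Delta)$ scales as $1/[g^2\ln(1/g)]$ and not as $1/g$. The deconfinement temperature obeys $\ln(\mu/T_d)\sim(\mu/\Delta)^{1+a/2}$. These effects set in far above the densities accessible on the lattice.
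\end{abstract}
\maketitle

\section{Introduction}

Few parts of the QCD phase diagram at low temperature can be treated from first principles. One of them is two-flavor QCD at zero baryon density and large isospin chemical potential $\mu_I$. The coupling $g$ is small there, and the absence of a sign problem allows lattice studies at moderate density \cite{Abbott}. It is therefore a natural place to ask how confinement behaves in dense matter.

Son and Stephanov \cite{SonStephanov} pointed out that quarks and antiquarks in this regime pair in a color singlet with a gap $\Delta$. The gluons acquire neither a Debye nor a Meissner mass. Below the gap they are described by
\begin{equation}
S=\frac{1}{g^2}\int d^4x\left(\frac{\epsilon}{2}\,\mathbf E^a\!\cdot\mathbf E^a-\frac{1}{2\lambda}\,\mathbf B^a\!\cdot\mathbf B^a\right),
\label{eff}
\end{equation}
and they undergo the first order deconfinement transition of pure $SU(3)$ gauge theory. Cohen and Sen \cite{CohenSen} computed the low energy constants at one loop, following the treatment of the two-flavor color superconductor by Rischke, Son and Stephanov \cite{RSS}. With $\mu=\mu_I/2$, the result is
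\begin{equation}
\epsilon=1+\frac{g^2\mu^2}{18\pi^2\Delta^2},\qquad \lambda=1 .
\label{old}
\end{equation}
They obtained the deconfinement scale by combining it with
\begin{equation}
\ln(\mu/\Delta)\simeq\frac{3\pi^2}{2g},
\label{son}
\end{equation}
which follows from Son's analysis of unscreened magnetic gluon exchange \cite{Son}. Other work has addressed the prefactor of the gap \cite{SW,BLR,Fujimoto} and the equation of state \cite{Abbott,Braun}. To our knowledge, neither $\lambda\simeq1$ nor Eq.~(\ref{son}) has been revised. Both assume that higher loops barely change the static magnetic gluon propagator, an assumption supported by the low energy expansion of Sch\"afer and Schwenzer \cite{SS}.

The purpose of this paper is to exhibit a contribution that violates this assumption and to work out its consequences. A virtual Cooper pair of energy $\omega$ travels a distance $1/\omega$. If it scatters three times it can return along a triangle, and if it carries color it responds to the flux through that triangle. This is the fluctuation magnetism of normal metals found by Aslamazov and Larkin \cite{AL}. The explanation in terms of triangles is due to von Oppen, Ullmo and Baranger \cite{vonOppen}. The new feature in QCD is that magnetic gluons scatter the pair through very small angles. The number of contributing partial waves then grows as a power of $1/\omega$, and so does the susceptibility.

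Several related effects are known. Holder and Metzner \cite{HM} found powers of logarithms from four-loop graphs of the same topology in two-dimensional metals. Nonanalytic static terms destabilize the ferromagnetic quantum critical point \cite{CPR}. Thermal diquark fluctuations produce color diamagnetism near the superconducting transition \cite{Voskresensky}.

Let the energy density of a static chromomagnetic field of wave number $p$ be $Z(p)\mathbf B^a\!\cdot\mathbf B^a/2g^2$, so that $1/\lambda$ is the value of $Z$ at $p\ll\Delta$. We find that four-loop graphs add $Ag^6(m/p)^{2/3}$ to $Z$, with $A>0$ and $m$ the Debye mass. This exceeds the tree term for $p\lesssim g^9m$. The gap (\ref{son}) lies below any power of $g$, so the new term has to be resummed. Doing so gives, as $g\to0$,
\begin{equation}
\ln\frac{\mu}{\Delta}\simeq\frac{3\pi^2}{11g^2\ln(1/g)},\qquad
\lambda=\left(\frac{\Delta}{\mu}\right)^{a+o(1)},\qquad
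\ln\frac{\mu}{T_d}=\left(\frac{\mu}{\Delta}\right)^{1+a/2+o(1)} .
\label{main}
\end{equation}
The exponent $a$ is given in Eq.~(\ref{a}). It oscillates slowly between $1/5$ and $1/2$, and we do not establish the last two formulas at the isolated minima $a=1/5$. The four-loop term is an explicit calculation. The resummation relies on diagrammatic power counting, as does Eq.~(\ref{son}), and is not a mathematical theorem.

Section~\ref{micro} sets up the propagators. Section~\ref{action} evaluates the four-loop term and compares it with other graphs. Section~\ref{resum} carries out the resummation and finds the gap. Section~\ref{conf} obtains the deconfinement temperature, and we conclude in Sec.~\ref{concl}.

\section{Microscopic Lagrangian}\label{micro}

We start from two massless flavors,
\begin{equation}
\mathcal L=\bar\psi\left(i\gamma^\mu D_\mu+\mu\gamma^0\tau_3\right)\psi-\frac{1}{4g^2}(F^a_{\mu\nu})^2,\qquad D_\mu=\partial_\mu-iA^a_\mu t^a ,
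\end{equation}
where the $\tau_i$ are Pauli matrices in flavor and $g$ is evaluated at the scale $\mu$. The Debye mass is $m=g\mu/\pi$. We work in Euclidean time at zero temperature. The symbols $\lesssim$ and $\sim$ suppress numerical constants.

Write a quark momentum as $(\mu+\xi)\mathbf v$, with $\mathbf v$ a unit vector. For each helicity and color there are two states near the Fermi surface, one of each flavor, with energies $\pm\xi$. The gap mixes them, and their kernel in a magnetic potential is $-i\omega+(\xi-\mathbf v\cdot\mathbf A)\tau_3+\Delta\tau_1$. Multiplying by $\tau_3$ changes the determinant only by a constant. The vertex then becomes $-\mathbf v\cdot\mathbf A$, and the propagator is
\begin{equation}
G(\omega,\xi)=\sum_{\alpha=\pm}\frac{P_\alpha(\omega)}{\xi-i\alpha R},\qquad
P_\pm=\tfrac12\left[1\pm(\tau_3\cos\theta-\tau_2\sin\theta)\right].
\end{equation}
Here $\omega=R\cos\theta$ and $\Delta=R\sin\theta$, with $0<\theta<\pi$. The momentum measure is $\mu^2d^2v\,d\xi/(2\pi)^3$, and each quark loop carries a factor 2 for helicity. Two lines whose momenta differ by a small $\mathbf K$ combine into a pair propagator,
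\begin{equation}
\int\frac{d\xi}{2\pi}\,G(\omega,\xi)\otimes G(\omega',\xi+\mathbf v\cdot\mathbf K)
=\sum_{\alpha=\pm}\frac{P_\alpha(\omega)\otimes P_{-\alpha}(\omega')}{R+R'-i\alpha\,\mathbf v\cdot\mathbf K}.
\label{pair}
\end{equation}

Closing Eq.~(\ref{pair}) into a loop gives the transverse polarization. For $q\gg|\nu|,\Delta$, the sum over $\alpha$ is proportional to $2\pi\delta(\mathbf v\cdot\mathbf q)$. The magnetic gluon propagator is therefore $g^2D$, with
\begin{equation}
D(\nu,q)=\frac{1}{q^2Z(q)+\kappa f(\nu)/q},\qquad \kappa=\frac{\pi m^2}{4},\qquad
f(\nu)=\int d\omega\,\sin^2\frac{\theta(\omega+\nu)-\theta(\omega)}{2}.
\label{D}
\end{equation}
At this order $Z=1$. For $|\nu|\gg\Delta$ we have $f=|\nu|$, which is the usual Landau damping and checks the normalization. In general $f\sim\nu^2/(|\nu|+\Delta)$.

The typical momentum $q_\omega$ of a gluon with frequency $\omega\gtrsim\Delta$ is fixed by
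\begin{equation}
q_\omega^3Z(q_\omega)=\kappa\omega .
\label{qw}
\end{equation}
Three small parameters will appear:
\begin{equation}
\vartheta=\frac{q_\omega}{\mu},\qquad \gamma=\frac{g^2}{Z(q_\omega)},\qquad \eta=\frac{\mu\omega}{q_\omega^2}\sim\frac{\vartheta}{\gamma}.
\end{equation}
They are the scattering angle, the strength of one exchange, and the ratio of $\omega$ to the recoil energy. We need frequencies $\omega\ll g^3m$, for which $\eta\ll1$. Electric gluons are negligible at momentum $q_\omega\ll m$, because their propagator is only $1/m^2$.

\section{Effective action}\label{action}

Consider the vacuum graphs in which two quark loops are joined by three gluons, in a weak static background $\mathbf A$. Their term of second order in $\mathbf A$ is a four-loop contribution to $Z$. They come from $-\frac12\langle[\frac13\mathrm{Tr}(G\,\mathbf v\cdot\mathbf a)^3]^2\rangle$, where $\mathbf a$ is the fluctuating gluon field. Three of the six contractions give each relative orientation of the loops. Each orientation thus has weight $-\frac16$, times 4 for the helicities.

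Each orientation is a closed ladder with three rungs. The region of interest is the one where the ladder has small total momentum $\mathbf K$.

For opposite orientations, the loops carry $(\omega_j,\mathbf k_j)$ and $(\omega_j+\omega_0,\mathbf k_j+\mathbf K)$, with $j=1,2,3$. The pair is in $3\otimes\bar3$.

For equal orientations, the second loop carries $(\omega_0-\omega_j,\mathbf K-\mathbf k_j)$ and the pair is in $3\otimes3$. Each gluon now joins opposite velocities and supplies a minus sign.

In both cases a rung acting on a pair in the representation $r$ has color factor $w_r=\frac43-\frac12C_r$, where $C_r$ is the quadratic Casimir. Positive $w_r$ means attraction. With $T_r$ the Dynkin index,
\begin{equation}
\begin{array}{c|cccc}
r&\bar3&6&1&8\\ \hline
w_r&2/3&-1/3&4/3&-1/6\\
T_r&1/2&5/2&0&3
\end{array}
\qquad\qquad
\mathcal C\equiv\sum_rw_r^3T_r=\frac1{24}.
\label{color}
\end{equation}

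The rungs are insensitive to $\xi_j\sim\omega\ll q_\omega$, so we integrate over the $\xi_j$ with Eq.~(\ref{pair}). The neglected term $K^2/2\mu$ is of relative order $\eta$ at the relevant momenta $K\sim\omega/\vartheta$. Each loop leaves a trace
\begin{equation}
t_\alpha=\tr\left[P_{\alpha_1}(\omega_1)P_{\alpha_2}(\omega_2)P_{\alpha_3}(\omega_3)\right]
=\tfrac14\Big[1+\sum_{i<j}\alpha_i\alpha_j\cos\theta_{ij}\Big],\qquad \theta_{ij}=\theta(\omega_i)-\theta(\omega_j).
\end{equation}
This is unchanged if we reverse the order of the factors, all the $\alpha_j$, or all the frequencies. The two orientations therefore differ only in color.

The background turns $\mathbf K$ into the covariant derivative in the representation $r$. This minimal coupling is sufficient, because a rung conserves the color of the pair and is local on the scale of its path. The internal structure of the pair only adds an area $1/(\omega q_\omega)$, which is smaller by $\eta$ than the area found below. The Lorentz force also bends the two quark lines, but the resulting phases are opposite and cancel in the color trace at order $B^2$.

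We now write each denominator in Eq.~(\ref{pair}) as an integral over a path length $s_j$. The energy density becomes
\begin{equation}
\mathcal E=-\frac23g^6\sum_rw_r^3\int\frac{d\omega_0}{2\pi}\prod_{j=1}^3\left[\frac{d\omega_j}{2\pi}\frac{\mu^2d^2v_j}{(2\pi)^2}\,ds_j\,e^{-(R_j+R_j')s_j}\right]
D_{12}D_{23}D_{31}\sum_\alpha t_\alpha t'_\alpha\,\delta^3\Big(\sum_j\alpha_js_j\mathbf v_j\Big)\langle\tr_rW\rangle .
\label{E}
\end{equation}
Primes denote the frequencies $\omega_j+\omega_0$, and $D_{ij}=D(\omega_i-\omega_j,\mu|\mathbf v_i-\mathbf v_j|)$. The last factor is the Wilson loop around the triangle with sides $\alpha_js_j\mathbf v_j$, averaged over position. The result is thus manifestly gauge invariant.

The three velocities are nearly parallel, so the triangle closes only if the $\alpha_j$ are not all equal. The six remaining choices contribute equally. We take $\alpha=(+,+,-)$, for which
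\begin{equation}
t=\cos\frac{\theta_{12}}2\,\sin\frac{\theta_{13}}2\,\sin\frac{\theta_{23}}2 .
\end{equation}
Set $s_1=xs$ and $s_2=\bar xs$, with $\bar x=1-x$, and let $q=\mu|\mathbf v_1-\mathbf v_2|$. The delta function fixes $s_3=s$ and $\mathbf v_3=x\mathbf v_1+\bar x\mathbf v_2$, with Jacobian $1/s^2$. The rungs $23$ and $31$ then carry momenta $xq$ and $\bar xq$. The remaining measure and the area of the triangle are
\begin{equation}
\frac{\mu^4}{8\pi^4}\,q\,dq\,\frac{ds\,dx}{s},\qquad\qquad \mathcal A=\frac{x\bar x\,s^2q}{2\mu}.
\end{equation}

To second order, $\tr_rW=\dim r-\frac12T_r\Phi^a\Phi^a$, where $\Phi^a$ is the flux. The triangle is thin, so the field varies only along its length. Let $z$ be the cosine of the angle between $\mathbf v$ and the wave vector $\mathbf p$. Since $\mathbf B\perp\mathbf p$, averaging over the other angles gives $(1+z^2)/4$ for the squared projection of $\hat{\mathbf B}$ on the normal. Hence
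\begin{equation}
\langle\Phi^a\Phi^a\rangle=\tfrac13\,\mathbf B^a\!\cdot\mathbf B^a\,\mathcal A^2F_x(ps),\qquad
F_x(y)=\frac34\int_0^1dz\,(1+z^2)\,H_x(yz).
\end{equation}
Here $H_x$ is the squared Fourier transform of the width of the triangle, normalized to $H_x(0)=1$:
\begin{equation}
H_x(y)=\frac{8\left[\bar x(1-\cos xy)+x(1-\cos\bar xy)-x\bar x(1-\cos y)\right]}{x^2\bar x^2y^4}.
\label{H}
\end{equation}

Finally, define $\nu_1=\omega_1-\omega_3$ and $\nu_2=\omega_2-\omega_3$. At fixed $\nu_1$ and $\nu_2$, the frequency integrals of the two loops separate, and each equals
\begin{equation}
J=\int d\omega_3\;t\;e^{-s(xR_1+\bar xR_2+R_3)} .
\end{equation}
Collecting the factors, we arrive at
\begin{equation}
Z(p)=1+\frac{\mathcal C\,g^6m^2}{384\pi^6}\int_{-\infty}^{\infty}d\nu_1d\nu_2\int_0^1dx\,x^2\bar x^2\int_0^\infty ds\,s^3J^2F_x(ps)\int_0^\infty dq\,q^3\,
D(\nu_1-\nu_2,q)\,D(\nu_1,\bar xq)\,D(\nu_2,xq).
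\label{master}
\end{equation}
The integrand is nonnegative, with or without a gap. Since $\mathcal C>0$, the response is diamagnetic, and no cancellation within these graphs can remove it.

We first evaluate Eq.~(\ref{master}) for $p\gg\Delta$, with $Z=1$ in the propagators. In this limit $t=1$ if $\omega_1$ and $\omega_2$ both have the sign opposite to $\omega_3$, and $t=0$ otherwise. Only $\nu_1\nu_2>0$ contributes, and
\begin{equation}
J=\nu_<\,e^{-sS},\qquad S=x|\nu_1|+\bar x|\nu_2| ,
\end{equation}
where $\nu_<$ and $\nu_>$ denote the smaller and the larger of $|\nu_1|$ and $|\nu_2|$. Put $|\nu_2|=u\nu$ and $|\nu_1|=\bar u\nu$, with $\bar u=1-u$. Partial fractions in $q^3$ give
\begin{equation}
x^2\bar x^2\int dq\,q^3DDD=\frac{2\pi}{3\sqrt3}\,\frac{h(x,u)}{(\kappa\nu)^{2/3}},\qquad
h=\sum_{j=1}^3\frac{b_j^{4/3}}{\prod_{k\ne j}(b_j-b_k)},\qquad
b=\Big(|u-\bar u|,\frac{u}{x^3},\frac{\bar u}{\bar x^3}\Big).
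\end{equation}
The $\nu$ integral is then $\Gamma(\frac{10}3)[2s(x\bar u+\bar xu)]^{-10/3}$. The $s$ integral follows from Eq.~(\ref{H}):
\begin{equation}
\int_0^\infty ds\,s^{-1/3}F_x(ps)=\frac{72}{7}\,\Gamma\!\left(-\tfrac{10}3\right)\frac{1-x^{7/3}-\bar x^{7/3}}{x\bar x}\;p^{-2/3}.
\end{equation}
Using $\Gamma(\frac{10}3)\Gamma(-\frac{10}3)=\sqrt3\pi/5$, we obtain
\begin{equation}
Z(p)=1+Ag^6\left(\frac mp\right)^{2/3},\qquad A=\frac{\mathcal C\,I}{560\,\pi^{14/3}},
\label{Z4}
\end{equation}
with
\begin{equation}
I=\int_0^1dx\,\frac{1-x^{7/3}-\bar x^{7/3}}{x\bar x}\int_0^1du\,\frac{\min(u,\bar u)^2\,h(x,u)}{(x\bar u+\bar xu)^{10/3}} .
\end{equation}
This integral is positive and finite. A coarse quadrature by hand gives $I\approx0.17$, so $A\approx6\times10^{-8}$. The leading asymptotic results below use only $A>0$.

For $p\ll\Delta$ we set $F_x=1$. Rescaling frequencies by $\Delta$ and $q$ by $(\kappa\Delta)^{1/3}$ shows that the four-loop term in $1/\lambda$ is a positive constant times $g^6(m/\Delta)^{2/3}$. The bounds in Sec.~\ref{resum} show that the constant is finite. This term already invalidates the perturbative expansion around $\lambda=1$, since $m/\Delta$ grows faster than any power of $1/g$.

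The dominant loop frequency in Eq.~(\ref{Z4}) is $\omega\sim p$. It is far above the frequency $p^3/m^2$ that the scaling of Ref.~\cite{SS} assigns to a gluon of momentum $p$. This is why the term does not appear in that analysis of the gluon propagator.

We must still compare Eq.~(\ref{master}) with other graphs. For this we use the rules of Ref.~\cite{SS} at the loop frequency $\omega$. Adding a gluon to a graph costs a factor $\vartheta$, with two exceptions. A quark self-energy, or a rung of a ladder with small total momentum, costs only $\gamma$ times logarithms.

A graph has a large $B^2$ term only if it encloses a large area, which requires quark lines of the maximal length $1/\omega$. Such lines must run in pairs. Otherwise they carry a recoil phase of order $1/\eta$, which averages to zero. This also suppresses the part of our three-gluon graphs with $K\simeq2\mu$. We can therefore classify graphs by their closed loops of pair propagators. Along such a loop the pair either exchanges a gluon or annihilates into one.

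(i) \emph{Annihilation only.} These are the ring graphs. Each bubble is a straight Wilson line, so the field enters through $B/K^2$, with $K$ the gluon momentum. They change $Z$ by at most $g^2\ln(\mu/p)$.

(ii) \emph{Exchange only.} The pair momentum ranges over $\omega$ along $\mathbf v$ and $\omega/\vartheta$ across it, and there are $1/\vartheta^2$ independent directions. With $n$ rungs the energy density is $\gamma^n\omega^4/\vartheta^4$. For $n\le2$ the path encloses no area, and the graph belongs to (i). For $n\ge3$ the area is $\vartheta/\omega^2$, so
\begin{equation}
\delta Z\sim g^2\gamma^n/\vartheta^2 .
\end{equation}
The leading term $n=3$ is Eq.~(\ref{master}). Cooper logarithms can accompany further rungs only when the gluon momenta are far above $q_\omega$. They cannot make the series diverge, because no colored channel is more than half as attractive as the singlet that sets the gap.

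(iii) \emph{Both.} Annihilation costs no power of the coupling, since $D$ is the inverse of the bubble for $K\ll q_\omega$. It selects a single angular wave, while $\mathbf K$ ranges over a ball of radius $\omega/\vartheta$. The energy density is $\gamma^n\omega^4/\vartheta^3$, and the leading term is the graph with two crossed gluons:
\begin{equation}
\delta Z_\times\sim\frac{g^2\gamma}{\vartheta}\sim\frac{g^3m}{q_\omega Z(q_\omega)} .
\label{cross}
\end{equation}
To reach such large $K$ the pair must double back, so the four quark lines must alternate in direction. Without a gap their frequencies would have to alternate in sign. That is impossible, because they satisfy $\omega_1+\omega_3=\omega_2+\omega_4$. Equation~(\ref{cross}) therefore arises only from $\omega\sim\Delta$, and the form factor suppresses it by $\Delta/p$ at larger $p$. It is negligible for the internal gluons, which have $p\gtrsim q_\Delta$. We return to its effect on $\lambda$ in Sec.~\ref{conf}.

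(iv) \emph{More pair loops.} Each costs a factor $\eta^2$. This is the ratio of the density of pair modes, $\omega^4/\vartheta^4$, to the mean-field energy density $\mu^2\omega^2$.

The same factor $\eta^2$ suppresses pair-loop corrections to the electric response, the Landau damping and the quark propagator. Only $Z$ is strongly affected, because the static magnetic response has no term of order $\mu^2/\omega^2$ to begin with.

\section{Gluon propagator and gap}\label{resum}

By this counting, the leading terms are summed by using the full $Z$ in the propagators of Eq.~(\ref{master}). The static $Z(q)$ suffices there, since these gluons have frequency much smaller than $q$.

The new term equals the tree term at
\begin{equation}
p_*=A^{3/2}g^9m .
\end{equation}
Near $p_*$ the internal gluons have $q\sim g^3m\gg p_*$, and $\eta\sim g^2$. Equation~(\ref{Z4}) is thus accurate even where its second term dominates. It fails only when $q_p$ itself reaches $p_*$, at $p\sim g^{27}m$.

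To go further we bound Eq.~(\ref{master}) from both sides. Let $\bar p=\max(p,\Delta)$, and let $\omega_q=q^3Z(q)/\kappa$ be the inverse of Eq.~(\ref{qw}). Parseval's identity and $H_x(0)=1$ give $F_x(y)\sim1/(1+y)$, uniformly in $x$. Up to constant factors, $Z(p)$ therefore decreases with $p$, and no faster than $1/p$.

For a lower bound, keep only the region $x\sim\frac12$, $\nu_1\sim\nu_2\sim1/s\sim\bar p$, with $q$ near any value above $q_{\bar p}$. There $J\sim\bar p$ and $D\sim1/(q^2Z)$. This region contributes $g^6m^2/[q^2Z(q)^3]$.

For an upper bound, use $\int d\omega\,|\theta(\omega+\nu)-\theta(\omega)|=\pi|\nu|$. It gives $|J|\le\frac\pi2\nu_<\,e^{-s\max(S,2\Delta)}$, and hence
\begin{equation}
\int dx\int ds\,s^3J^2F_x(ps)\lesssim\frac{\nu_>}{(\nu_>+\Delta)^2(\nu_<+\bar p)} .
\end{equation}
Since $Z$ decreases, $x^2D(\nu,xq)\lesssim D(\nu,q)$. At least two of the three gluon frequencies exceed $\nu_>/2$, so
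\begin{equation}
x^2\bar x^2DDD\lesssim\left[q^2Z(q)\right]^{-3}\left[1+f(\nu_>)/\omega_q\right]^{-2}.
\end{equation}
The frequency integrals are then bounded by $\ln^2(2\omega_q/\bar p)$ for $\omega_q>\bar p$, and by $\omega_q/\bar p$ for $\omega_q<\bar p$. The second range contributes no more than its endpoint.

The two bounds agree up to powers of $\ln(m/\bar p)$. With $\approx$ denoting equality to that accuracy,
\begin{equation}
Z(p)\approx1+g^6\max_{q\ge q_{\bar p}}\frac{m^2}{q^2Z(q)^3}
\approx1+g^6\max_{\omega\ge\bar p}\left(\frac m\omega\right)^{2/3}Z(q_\omega)^{-7/3}.
\label{max}
\end{equation}
The second form shows that $Z$ grows no faster than $p^{-2/3}$. Consequently $q^2Z^3$ increases with $q$, and the maximum lies at the endpoint. For $\Delta\lesssim p\lesssim p_*$ we are left with the recursion
\begin{equation}
p\approx\frac{q^3Z(q)}{m^2},\qquad Z(p)\approx\frac{g^6m^2}{q^2Z(q)^3}.
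\label{rec}
\end{equation}

This recursion is linear in logarithmic variables. Let $L=\ln(1/g)$, $X=\ln(m/p)+L$ and $Y=\ln Z+2L$. Equation~(\ref{rec}) maps the point of the curve $Y(X)$ at momentum $q$ to the point at momentum $p$:
\begin{equation}
\begin{pmatrix}X\\Y\end{pmatrix}\mapsto M\begin{pmatrix}X\\Y\end{pmatrix}+O(\ln X),\qquad
M=\begin{pmatrix}3&-1\\2&-3\end{pmatrix},\qquad M^2=7 .
\end{equation}
The starting segment is $g^9m<q<g^3m$, where $Z\approx1$. In units of $2L$ it runs from $(2,1)$ to $(5,1)$. Its image runs from $(5,1)$ to $(14,7)$, and reproduces Eq.~(\ref{Z4}). The next image is seven times the starting segment. The curve is therefore a staircase with corners at $7^n(2,1)$ and $7^n(5,1)$, on which $Z$ alternates between plateaus and growth as $p^{-2/3}$.

The neglected logarithms do not spoil this solution. After $N$ steps, $X\sim7^{N/2}L$. The accumulated error is $\sum_j7^{(N-j)/2}\,O(j+\ln L)=O(7^{N/2}\ln L)$. The relative error is thus $O(\ln L/L)$, uniformly in $N$. Writing $X=2L\cdot7^n\sigma$, with $n$ an integer and $2\le\sigma<14$, we have $Y/X=a(\sigma)+o(1)$, where
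\begin{equation}
a(\sigma)=\max\left(\frac1\sigma,\ \frac{2\sigma-7}{3\sigma}\right),\qquad \frac15\le a\le\frac12 .
\label{a}
\end{equation}

We can now find the gap. Up to a quark wave function factor $1+O(V)$, the gap equation is \cite{Son,SW,Fujimoto}
\begin{equation}
\Delta(\omega)=\frac12\int d\omega'\,\frac{V(\omega-\omega')\,\Delta(\omega')}{\sqrt{\omega'^2+\Delta(\omega')^2}},\qquad
V(\nu)=\frac{g^2}{3\pi^2}\int_0^{2\mu}q\,dq\left[D(\nu,q)+\frac1{q^2+m^2}\right],
\label{gapeq}
\end{equation}
with frequencies cut off at the scale $\mu$. For $Z=1$ the kernel grows as $(g^2/9\pi^2)\ln(1/|\nu|)$, and this logarithm produces Eq.~(\ref{son}). Increasing $Z$ can only weaken the kernel. The true gap therefore also lies below every power of $g$, and it does not affect $Z$ near $p_*$.

Since $Z$ grows as a power, the integral $\int dq/(qZ)$ converges in the infrared. The region $q\lesssim g^{27}m$, where $Z\gtrsim g^{-12}$, contributes negligibly. Inserting Eq.~(\ref{Z4}) elsewhere gives
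\begin{equation}
\int_0^{2\mu}\frac{dq}{q\,[1+(p_*/q)^{2/3}]}\simeq\ln\frac{2\mu}{p_*}.
\end{equation}
The kernel thus saturates at $V_0=(g^2/3\pi^2)\ln(4\mu^2/mp_*)$, and it does so at a frequency equal to $\mu$ times a fixed power of $g$.

We may bound $V$ above and below by constant kernels, with ranges $\mu$ and this saturation frequency respectively. Both give the BCS result $\ln(\mu/\Delta)=1/V_0+O(L)$. Hence
\begin{equation}
\ln\frac\mu\Delta\simeq\frac{3\pi^2}{g^2\ln\left(4\pi^2A^{-3/2}g^{-11}\right)}\;\longrightarrow\;\frac{3\pi^2}{11\,g^2\ln(1/g)} .
\label{gap}
\end{equation}
The relative error of the first form is $g^2$ times powers of $L$. The gap is constant over the low frequencies that matter in Sec.~\ref{action}, as was assumed there.

\section{Confinement}\label{conf}

The permeability follows by stopping the staircase at $p\sim\Delta$, where $X\gg L$:
\begin{equation}
\frac1\lambda=\left(\frac\mu\Delta\right)^{a(\sigma)+o(1)},\qquad
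7^n\sigma=\frac{\ln(\mu/\Delta)}{2L}\simeq\frac{3\pi^2}{22\,g^2\ln^2g}.
\label{lambda}
\end{equation}

We have to check the crossed graph here. Its size (\ref{cross}) is the geometric mean of $Z(q_\Delta)$ and the ladder term $g^6m^2/[q_\Delta^2Z(q_\Delta)^3]$. Relative to $1/\lambda$ it is therefore $[\lambda Z(q_\Delta)]^{1/2}\approx e^{-(X-2Y)}$, with $X$ and $Y$ taken at $q_\Delta$. On the staircase $X\ge2Y$. Equality holds only at the corners $7^n(2,1)$, which map to $\sigma=5$. The crossed graph is thus suppressed by a power of $\Delta/\mu$ whenever $\sigma$ stays away from 5. At $\sigma=5$ the two graphs have the same exponent, and we make no claim about their sum.

The dielectric constant keeps its value (\ref{old}) at leading order. Pair loops correct it by powers of $\eta$. Self-energies and the repulsive octet ladder correct it by a relative amount of order $V_0\to0$. The higher operators generated by the triangles are suppressed by $p/\Delta$ and $B/\Delta^2$, so Eq.~(\ref{eff}) remains the correct theory below the gap.

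As in Refs.~\cite{RSS,CohenSen}, we rescale time by the gluon speed $c$. Equation~(\ref{eff}) then becomes ordinary Yang-Mills theory with a coupling $g'$ defined at momentum $\Delta$:
\begin{equation}
c=\frac1{\sqrt{\epsilon\lambda}}=\left(\frac\Delta\mu\right)^{1-a/2+o(1)},\qquad
\frac1{g'^2}=\frac1{g^2}\sqrt{\frac\epsilon\lambda}.
\end{equation}
Below $\Delta$ only gluons contribute to the running. The first coefficient of the beta function is therefore 11, and not the value $29/3$ used in Ref.~\cite{CohenSen}.

The deconfinement temperature is $c$ times that of the rescaled theory. Thus $T_d$ equals $c\,\Delta\exp(-8\pi^2/11g'^2)$, up to a power of $g'$ and a constant. The exponent dominates the logarithm, and we find
\begin{equation}
\ln\frac\mu{T_d}\simeq\frac{4\sqrt2\,\pi}{33}\,\frac{\mu}{g\,\Delta\sqrt\lambda}=\left(\frac\mu\Delta\right)^{1+a/2+o(1)} .
\end{equation}
In terms of the coupling alone,
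\begin{equation}
\ln\ln\frac\mu{T_d}=\left[1+\frac{a(\sigma)}2+o(1)\right]\frac{3\pi^2}{11\,g^2\ln(1/g)} .
\label{Td}
\end{equation}
This replaces $\ln\ln(\mu/T_d)\simeq3\pi^2/2g$, which follows from Eqs.~(\ref{old}) and (\ref{son}). The transition is still first order, because the low energy theory is still pure $SU(3)$ gauge theory.

\section{Conclusion}\label{concl}

The results of this paper stand on two footings. Equations~(\ref{master}) and (\ref{Z4}) are a direct evaluation of the leading infrared power in a gauge-invariant set of graphs. The new asymptotic laws (\ref{gap}), (\ref{lambda}) and (\ref{Td}) also use the power counting of Sec.~\ref{action}. We have determined the exponent of $\lambda$ but not its prefactor. We have not computed the coefficient of the crossed graph, which is needed near $\sigma=5$ and in the crossover from $\lambda\simeq1$.

The mechanism is not special to isospin density. At baryon density with two flavors, a second copy of $3\otimes3$ replaces $3\otimes\bar3$ in Eq.~(\ref{color}). This gives $\mathcal C=1/9$, so Eq.~(\ref{Z4}) again cuts off magnetic exchange. The pairing is half as strong, and the color superconducting gap obeys $\ln(\mu/\Delta)\simeq6\pi^2/[11g^2\ln(1/g)]$.

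Because $A$ is small, the asymptotic regime is remote. With the prefactor of Ref.~\cite{Fujimoto}, the gap falls below $p_*$ only for $g\lesssim0.26$, where $\mu$ exceeds the QCD scale by some fifty orders of magnitude. The gap itself departs from Son's law only for $g\lesssim0.09$. Our results therefore do not affect comparisons with present lattice data. They show that $\lambda=1$ and the $e^{-3\pi^2/2g}$ law describe a long intermediate range of densities and are not the limit of QCD as $\mu_I\to\infty$.

\begin{thebibliography}{99}
\bibitem{Abbott} R.~Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{134}, 011903 (2025).
\bibitem{SonStephanov} D.~T.~Son and M.~A.~Stephanov, Phys. Rev. Lett. \textbf{86}, 592 (2001).
\bibitem{CohenSen} T.~D.~Cohen and S.~Sen, arXiv:1509.09297; arXiv:1503.00006.
\bibitem{RSS} D.~H.~Rischke, D.~T.~Son and M.~A.~Stephanov, Phys. Rev. Lett. \textbf{87}, 062001 (2001).
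\bibitem{Son} D.~T.~Son, Phys. Rev. D \textbf{59}, 094019 (1999).
\bibitem{SW} T.~Sch\"afer and F.~Wilczek, Phys. Rev. D \textbf{60}, 114033 (1999); R.~D.~Pisarski and D.~H.~Rischke, Phys. Rev. D \textbf{61}, 074017 (2000).
\bibitem{BLR} W.~E.~Brown, J.~T.~Liu and H.-c.~Ren, Phys. Rev. D \textbf{61}, 114012 (2000); Q.~Wang and D.~H.~Rischke, Phys. Rev. D \textbf{65}, 054005 (2002).
\bibitem{Fujimoto} Y.~Fujimoto, Phys. Rev. D \textbf{109}, 054035 (2024), arXiv:2312.11443.
\bibitem{Braun} T.~Rehberg-Juditzky, A.~Gei{\ss}el and J.~Braun, arXiv:2610.25882.
\bibitem{SS} T.~Sch\"afer and K.~Schwenzer, Phys. Rev. Lett. \textbf{97}, 092301 (2006), arXiv:hep-ph/0512309.
\bibitem{AL} L.~G.~Aslamazov and A.~I.~Larkin, Sov. Phys. JETP \textbf{40}, 321 (1975).
\bibitem{vonOppen} F.~von Oppen, D.~Ullmo and H.~U.~Baranger, Phys. Rev. B \textbf{62}, 1935 (2000).
\bibitem{HM} T.~Holder and W.~Metzner, Phys. Rev. B \textbf{92}, 041112 (2015), arXiv:1503.05089.
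\bibitem{CPR} A.~V.~Chubukov, C.~P\'epin and J.~Rech, Phys. Rev. Lett. \textbf{92}, 147003 (2004).
\bibitem{Voskresensky} D.~N.~Voskresensky, arXiv:nucl-th/0312016.
\end{thebibliography}

\end{document}
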